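# Minimum Star Partition is ∃ℝ-Complete for Polygons with Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the *minimum star partition problem*, in which a polygon must be cut into as few star-shaped pieces as possible. For simple polygons, a polynomial-time algorithm was found in 2024. For polygons with holes the problem is NP-hard, and it has not been known whether it lies in NP. We show that it is ∃ℝ-complete, so it lies in NP only if NP = ∃ℝ. We also construct a polygon with two holes and integer coordinates for which every minimum star partition has an irrational corner. With more holes, any prescribed real algebraic number can be required. Finally, we show that in three dimensions the problem is ∃ℝ-hard even for polyhedra homeomorphic to a ball.

## 1 Introduction

A *polygon* is a connected compact region of the plane bounded by finitely many disjoint simple closed polygonal curves. It is *simple* if it has no holes. Two points of a polygon $P$ *see* each other if the segment between them lies in $P$. A *guard set* is a set of points that together see all of $P$.

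A *piece* is a finite union of triangles with a common corner, called a *center* of the piece. Every star-shaped simple polygon is a piece, and the only other pieces are pinched at their center. A *star partition* of $P$ is a set of pieces with disjoint interiors and union $P$. In the *minimum star partition problem*, we are given a polygon $P$ with rational corners and a number $k$, and we ask whether $P$ has a star partition into at most $k$ pieces. The pieces may have *Steiner points*, that is, corners that are not corners of $P$. Their centers form a guard set, so this is the art gallery problem with the added demand that the regions assigned to the guards do not overlap.

The problem goes back to Avis and Toussaint [6]. Keil [10] solved it for simple polygons when Steiner points are forbidden. The general case for simple polygons stayed open for four decades, until Abrahamsen, Blikstad, Nusser and Zhang [4] gave a polynomial-time algorithm, whose Steiner points are rational. For polygons with holes, NP-hardness is classical (see [16, 11]). To our knowledge, it was open whether this case is in NP, and even whether rational coordinates suffice.

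For guard sets, rational coordinates do not suffice. Abrahamsen, Adamaszek and Miltzow [2] used pockets to confine guards to line segments, and then trapped a guard at an irrational point between two opposite visibility conditions. They later proved that the art gallery problem is ∃ℝ-complete [3], that is, polynomial-time equivalent to deciding whether a system of polynomial equations has a real solution. These constructions rely on sight lines that cross. They do not apply to partitions, and by [4] no such construction can work for partitions of simple polygons.

**Our results.** We carry the idea of [2] over to partitions and determine the complexity of the problem.

**Theorem 1.** *The minimum star partition problem is ∃ℝ-complete. Moreover, given a polygon $P$ with integer coordinates and a number $k$, it is ∃ℝ-hard to distinguish between the following cases:*

*(i) $P$ can be partitioned into $k$ star-shaped simple polygons;*

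*(ii) $P$ has no guard set of size $k$.*

In particular, the hardness does not depend on whether pinched pieces are allowed. Irrational coordinates appear already with two holes.

**Theorem 2.** *There are a polygon $P$ with integer coordinates and exactly two holes, and a number $k$, such that*

*(i) $P$ has a star partition into $k$ pieces, and*

*(ii) every star partition of $P$ with rational corners has more than $k$ pieces.*

**Theorem 3.** *For every real algebraic number $\alpha$, there is a polygon with integer coordinates such that, in every minimum star partition, the coordinates of the corners of the pieces generate a field containing $\alpha$.*

In three dimensions, where pieces are unions of tetrahedra with a common corner, no holes are needed.

**Theorem 4.** *The minimum star partition problem is ∃ℝ-hard for polyhedra in $\mathbb R^3$ that are homeomorphic to a ball.*

**Other related work.** Meijer and Miltzow [15] showed that two guards can already be forced to be irrational. Stade [17] proved ∃ℝ-hardness of guarding only the boundary. Covering by convex pieces [1] and several packing problems [5] are ∃ℝ-complete as well.

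Less is known for partitions. Minimum convex partition is polynomial for simple polygons [7] and NP-hard with holes [13]. The result closest to Theorem 2 is due to Kleist and Scherzer [12], who showed that minimum *triangle* partitions can require irrational Steiner points.

We borrow three ingredients. Forcing a point onto a segment with opposite pockets comes from [2]. Three pieces meeting at a point, each bounded by a line through a reflex corner, form the *tripod* of [4], where it is a tool of the algorithm. Removing crossings from a system of equations by auxiliary variables follows [8, 14].

**The Structure of the Paper.** Section 2 constructs a polygon from a planar system of inequalities, and Section 3 explains the ideas behind it. Theorems 1–3 are proved in Section 4 and Theorem 4 in Section 5. Section 6 lists open problems.

## 2 The Polygon

Let
$$\varphi(X,Y)=\frac{X+Y}{2-X+Y}.$$
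On $(-1,1)^2$, this function is strictly increasing in both arguments, and
$$\frac{1+\varphi(X,Y)}{1-\varphi(X,Y)}=\frac{1+Y}{1-X}.\tag{1}$$

A *system* consists of real variables, each restricted to a closed interval with rational endpoints (possibly a single point), and constraints of the forms
$$X\ge\lambda Y\quad(\lambda\in\{\tfrac12,1,2\}),\qquad Z\ge\varphi(X,Y),\qquad Z\le\varphi(X,Y).$$
Its *incidence graph* has a vertex for each variable and each constraint, and an edge for each occurrence of a variable in a constraint. The system is *planar* if this graph is planar and connected.

We construct a polygon $P$ from a planar system. The construction uses three small positive rationals $\varepsilon,\rho,\beta$, with $\beta\le 1/4$, which are fixed in Lemma 5. All intervals are assumed to lie in $[-\beta,\beta]$.

**The layout.** Draw the incidence graph without crossings, with polygonal edges and no horizontal segment. We call the vertex $v$ of a $\varphi$-constraint a *fork*. We require that its edges for $X,Y,Z$ begin with the segments from $v$ to
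$$v+(-1,-1),\qquad v+(1,-1),\qquad v+(0,1),$$
or with the mirror images of these segments in the horizontal line through $v$. One of the two choices matches the cyclic order of the edges. Such a drawing is obtained in polynomial time from a scaled grid drawing, by rerouting the edges near each fork.

Every vertex of the drawing other than a fork, including every bend and the three points above, is called a *hub*. Each hub that is not yet a variable gets a new variable with interval $[-\beta,\beta]$. We then distribute the constraints over the segments between hubs.

- The path for $X\ge\lambda Y$ gets the chain $X\ge V_1\ge\dots\ge V_r\ge\lambda Y$.
- The path from a variable $V$ to a fork gets the chain $V\ge V_1\ge\dots\ge V_r$ if increasing this argument helps to satisfy the constraint, and the reverse chain otherwise. The fork now uses $V_r$ in place of $V$.

By monotonicity, a solution of the new system restricts to a solution of the old one. A solution of the old system extends to the new one by copying values.

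Next, consider a segment $gg'$ between hubs that carries $X\ge\lambda Y$, where $X$ belongs to $g$ and $Y$ to $g'$. Let $m$ be its midpoint. Replace the segment by a vertex $v=m+(\eta,0)$, called a *link*, joined to $g$, to $g'$, and to a new hub $m+(2\eta,0)$, called an *anchor*. Here $\eta>0$ is small enough that no crossing arises. Anchors have no variable.

Forks and links are called *junctions*. The result is a plane straight-line graph, the *layout*, in which every edge joins a hub to a junction. At each junction, the three angles between consecutive edges are less than $\pi$. Let $k$ be the number of hubs, including anchors.

**Pivots.** Number the neighbors of a junction $v$ as $g_1,g_2,g_3$. For a fork, they are the hubs of $X,Y,Z$. For a link, they are $g$, the anchor, and $g'$. On the edge $vg_i$ we put the *pivot*
$$p_i=\frac{v+\kappa_i g_i}{1+\kappa_i},$$
where $\kappa_i=\varepsilon$, except that $\kappa_3=\lambda\varepsilon$ at a link. Let $T_v$ be the triangle $p_1p_2p_3$.

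The line $vg_3$ is not horizontal, and it separates $p_1$ from $p_2$. Of the two cyclic permutations $i\mapsto i^+$ of $\{1,2,3\}$, choose the one for which $p_{3^+}$ lies

- to the right of this line, if $v$ is a fork with $Z\ge\varphi(X,Y)$;
- to the left of this line, in all other cases.

The side $p_ip_{i^+}$ of $T_v$ is the *mouth* of $g_i$ at $v$.

**Rails and stars.** Put $u=1/(2+2\varepsilon)$. The *rail* of a hub $g$ whose variable has interval $I$ is $\{g+(uX,0):X\in I\}$. The rail of an anchor is the anchor itself.

Choose disjoint closed disks $B_g$ centered at the hubs, such that $B_g$ contains no junction and meets only the edges at $g$. At each hub, choose linearly independent rational vectors $r,r'$, neither parallel to an edge at $g$, with $r$ horizontal unless $g$ is an anchor. Make them so short that $g\pm r$ and $g\pm r'$ lie in the interior of $B_g$.

We use coordinates with origin $g$ and basis $r,r'$. The rail is then $[a,b]\times\{0\}$, and we will have $|a|,|b|\le\rho/4$ and $\rho\le 1/2$. The *star* $S_g$ is the union of the following convex sets.

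- The *core* $D_g=[-\rho,\rho]^2$.
- Four triangular *pockets*, where the corner listed first is the *tip*:
$$\{(-1,0),(\rho,0),(\rho,\rho)\},\qquad \{(1,0),(-\rho,0),(-\rho,-\rho)\},$$
$$\{(a,-1),(a,\rho),(\rho,\rho)\},\qquad \{(b,1),(b,-\rho),(-\rho,-\rho)\}.$$
- For each junction $v$ adjacent to $g$, a *corridor*: the convex hull of $D_g$ and the mouth of $g$ at $v$.

Each of these sets contains the rail. For the last two pockets, this holds because their width at height $0$ is at least $(3\rho/4)/(1+\rho)\ge\rho/2$. Hence every point of the rail is a center of $S_g$.

The polygon $P$ is the union of all stars $S_g$ and all triangles $T_v$.

## 3 Intuition

This section is informal, and the proofs do not depend on it.

**Keeping a Center on Its Rail.** The tips of a star can only be seen from nearby, so each star needs a center of its own. If only $k$ centers are available, that center must see all four tips. Two tips force it onto a line, as in [2], and the other two cut the rail out of this line.

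**Comparing Centers Without Crossing Sight Lines.** In [2], two guards share the far edge of a pocket. The left guard sees its right part, and the right guard sees its left part. Their sight lines cross, so the two guards cannot take the corresponding regions as pieces.

We let three centers share a triangle $T_v$ instead. Each looks in through its own mouth and is blocked on one side by its pivot. The three boundaries of the shadows form a pinwheel. Either they leave a small dark triangle in the middle, or $T_v$ can be cut into three triangles, one for each center. Thus guarding and partitioning impose the same inequality. Reversing the pinwheel reverses the inequality.

**Trapping a Center at an Irrational Point.** A cycle of junctions through a hub gives a condition $Z\le f(Z)$, where $f$ is a fractional linear function. A second cycle can give $Z\ge f(Z)$. Together they force $Z$ to be a root of a quadratic equation. Each cycle surrounds one hole, which explains the two holes of Theorem 2.

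**Arithmetic in the Plane.** By (1), a fork multiplies numbers close to $1$. A link can average such a number with $1$. These two operations generate addition and multiplication. Since corridors cannot cross, we remove crossings in the algebra, before the polygon is built.

## 4 Proof of Theorems 1, 2 and 3

**Basic observations.** A *placement* is a choice of a point $c_g$ on each rail. It assigns a value to each variable. At a junction $v$, write $c_i$ for $c_{g_i}$, and let $\ell_i$ be the line through $c_i$ and $p_i$. Let $H_i$ be the closed half-plane bounded by $\ell_i$ that contains $p_{i^+}$.

**Lemma 5.** *From the constraints of a planar system alone, one can compute $\varepsilon,\rho,\beta$ in polynomial time such that the following holds for all intervals in $[-\beta,\beta]$.*

*(a) The triangles $T_v$ are disjoint. The set $S_g\cap T_v$ is the mouth of $g$ at $v$ if $g$ and $v$ are adjacent, and is empty otherwise. Two stars meet only where their corridors share a pivot. At each pivot, the triangle and the two corridors fill an angle of less than $2\pi$.*

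*(b) Near a tip of $S_g$, the polygon coincides with the pocket of that tip. Every point that sees this tip lies in $B_g$.*

*(c) If a point of $D_g$ sees a point of $T_v$, then $g$ and $v$ are adjacent. The segment between the two points then lies in the union of $S_g$, $T_v$ and the other two corridors at $v$.*

*(d) For every placement and every junction, $\ell_1$ and $\ell_2$ cross at an interior point $y$ of $T_v$. For each $i$, the points $y$ and $p_i$ lie on the same side of the line $c_ip_{i^+}$. The line $\ell_3$ is not horizontal. Each pivot $p_j$ with $j\neq i$ lies strictly on the same side of $\ell_i$ as of the line $vg_i$.*

*Proof.* First take $\rho=0$ and $c_g=g$. The pockets become the four segments from $g$ to the tips, and the corridors become the triangles $g_ip_ip_{i^+}$. Let $L$ be the union of the layout and these segments. As $\varepsilon\to0$, each $T_v$ shrinks to $v$ and each corridor shrinks to its edge.

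For (a), parts belonging to disjoint edges become disjoint, so it remains to consider a single junction. The triangle $g_ip_ip_{i^+}$ lies in the sector between the rays from $v$ through $g_i$ and $g_{i^+}$. It meets the second ray only in $p_{i^+}$, and $g_i$ is strictly beyond the line of its mouth. So consecutive corridors share only a pivot, and there is a positive angle between them.

For (b), a tip has positive distance from the layout and from the other three tip segments. The ray from the tip through $g$ meets the boundary of $B_g$ at a point outside $L$.

For (c), suppose that $g$ and $v$ are not adjacent. If the segment $gv$ were contained in $L$, it would pass straight through a junction, which is impossible. So it has a point at positive distance from $L$. If $g$ and $v$ are adjacent, then $gv$ has positive distance from the disks of the other hubs and from all edges not incident to $g$ or $v$.

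Finally, (d) holds with $y=v$.

All these conditions are given by positive distances or angles. They therefore hold for small $\varepsilon$, and they persist when we next choose $\rho>0$ small and then $\beta>0$ small. We also take $\beta$ small enough that $|a|,|b|\le\rho/4$ on every rail. Each relevant distance or angle is determined by a bounded number of rational points of polynomial bit length. Hence $\varepsilon$, $\rho$ and $\beta$ can be taken, in turn, of the form $2^{-N}$ with $N$ polynomially bounded. ∎

Each star is a simple polygon, since it has a center in its interior. By (a), $P$ is a polygon, obtained by gluing one disk for each vertex of the layout along one mouth for each edge. So $P$ has the same Euler characteristic as the layout. Consequently, *the number of holes of $P$ equals the number of bounded faces of the incidence graph.*

**Lemma 6.** *Every guard set of $P$ has at least $k$ points, and a guard set with exactly $k$ points is a placement.*

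*Proof.* By Lemma 5(b), each of the $k$ disjoint disks $B_g$ contains a guard. If there are only $k$ guards, the guard in $B_g$ sees all four tips of $S_g$. It therefore lies in the cone spanned by each pocket at its tip. In the coordinates $(x_1,x_2)$ at $g$, these cones lie in the half-planes $x_2\ge0$, $x_2\le0$, $x_1\ge a$ and $x_1\le b$. The intersection of these half-planes is the rail. ∎

**Dependencies between the centers.** We call a junction *closed* under a placement if the point $y=\ell_1\cap\ell_2$ lies in $H_3$.

**Lemma 7.** *A junction is closed if and only if its inequality holds.*

*Proof.* By Lemma 5(d) and the choice of $i\mapsto i^+$, the half-plane $H_3$ lies to the right of $\ell_3$ at a fork with $Z\ge\varphi(X,Y)$. In all other cases it lies to the left.

Consider a link. We have $v=p_i-\kappa_i(g_i-p_i)$. So if $c_i=g_i+(s,0)$, then $\ell_i$ contains the point $v-(\kappa_is,0)$. The line $\ell_2$ is the horizontal line through $v$. Therefore $y=v-(\varepsilon uX,0)$, and $\ell_3$ meets $\ell_2$ at $v-(\lambda\varepsilon uY,0)$. The point $y$ is on or to the left of $\ell_3$ exactly when $X\ge\lambda Y$.

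Consider a fork. Mirroring in a horizontal line preserves left and right, so we may assume that the fork is not mirrored. If the variable of $g_i$ has value $V$, then
$$c_i-p_i=\frac{(g_i-v)+(V/2,0)}{1+\varepsilon}.$$
Translate and scale so that the pivots are $(-1,-1)$, $(1,-1)$ and $(0,1)$. The lines $\ell_1,\ell_2,\ell_3$ have directions $(-1+X/2,-1)$, $(1+Y/2,-1)$ and $(Z/2,1)$. Intersecting the first two gives
$$y=\frac{(-X-Y,\;X-Y)}{4-X+Y}=p_3-t\,\Big(\frac{\varphi(X,Y)}2,\,1\Big),\qquad t=\frac{4-2X+2Y}{4-X+Y}>0 .$$
The point of $\ell_3$ at the same height is $p_3-t(Z/2,1)$. Thus $y$ is to the right of, on, or to the left of $\ell_3$ according as $Z-\varphi(X,Y)$ is positive, zero or negative. ∎

**Lemma 8.** *If a placement is a guard set, then every junction is closed. If every junction is closed, then $P$ has a partition into $k$ star-shaped simple polygons with centers $c_g$.*

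*Proof.* Suppose that a junction $v$ is not closed. The lines $\ell_1$ and $\ell_2$ cross at $y$, which is an interior point of $T_v$ outside $H_3$. Hence there is a point $q\in T_v$ near $y$ that lies in none of $H_1,H_2,H_3$.

By Lemma 5(c), only $c_1,c_2,c_3$ can see $q$. Suppose that $c_i$ does. Let $U$ be the union of $T_v$ and the two corridors at $v$ that do not belong to $g_i$. The segment $c_iq$ starts in $S_{g_i}$, ends in $U$, and is covered by these two closed sets. By Lemma 5(a), they intersect only in the mouth $p_ip_{i^+}$, so the segment meets the mouth. The mouth lies in $H_i$ and $c_i$ lies on $\ell_i$, so $q\in H_i$. This is a contradiction. Therefore $q$ is not seen.

Now suppose that all junctions are closed. At a junction $v$, we have $y\in H_1\cap H_2\cap H_3$. Cut $T_v$ into the three triangles $yp_ip_{i^+}$, and add $yp_ip_{i^+}$ to $S_{g_i}$. Since $y\in H_i$, Lemma 5(d) shows that $y$ lies in the cone with apex $c_i$ spanned by the mouth. The convex hull of $c_i,p_i,y,p_{i^+}$ is then the union of the added triangle and the triangle $c_ip_ip_{i^+}$, which lies in the corridor. So $c_i$ remains a center of the enlarged star.

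The $k$ enlarged stars have disjoint interiors and cover $P$. Each has its center in its interior and is therefore a simple polygon. ∎

**Lemma 9.** *For every subfield $K$ of $\mathbb R$, the following are equivalent.*

1. *The system has a solution over $K$.*
2. *$P$ has a star partition into at most $k$ pieces with corners in $K^2$.*
3. *$P$ has a guard set of at most $k$ points in $K^2$.*

*Proof.* A solution over $K$ gives a placement in $K^2$. By Lemmas 7 and 8, we get a partition whose corners are rational points or points $y\in K^2$. So 1 implies 2.

A piece with corners in $K^2$ has a center in $K^2$. Indeed, if it is pinched, its center is a corner. Otherwise, its centers form a nonempty bounded intersection of half-planes defined over $K$, and we take a vertex of this intersection. So 2 implies 3.

By Lemmas 6, 8 and 7, statement 3 implies 1. ∎

**From equations to planar systems.** A *quadratic instance* consists of variables $x_i$, each restricted to a nonempty compact interval $I_i$ with rational endpoints, and equations of the forms $x+y=z$ and $xy=z$. By [3], it is ∃ℝ-complete to decide whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a solution in $[1/2,2]^n$. So deciding quadratic instances is ∃ℝ-hard.

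**Lemma 10.** *Given a quadratic instance $\Phi$, one can compute in polynomial time the constraints of a planar system $\Psi$. Given in addition a rational $\beta\in(0,1/4]$, one can compute intervals in $[-\beta,\beta]$ such that, for every subfield $K$ of $\mathbb R$, $\Psi$ has a solution over $K$ if and only if $\Phi$ does.*

*Proof.* We may assume that every variable occurs in an equation. For a rational $\delta>0$ chosen below, represent $x_i$ by $X_i=\delta x_i$, with interval $\delta I_i$. Add a variable $O$ with interval $\{0\}$ and, if $\Phi$ has a product, a variable $E$ with interval $\{\delta\}$. All further variables have interval $[-\beta,\beta]$.

We first ignore planarity. Equations $Z=\varphi(X,Y)$ and $X=2Y$ are available as pairs of inequalities. Write $A*B=(1+A)(1+B)-1$. By (1), the equation $C=A*B$ is expressed with new variables $U,V,W$ by
$$V=\varphi(U,O),\qquad V=\varphi(O,A),\qquad W=\varphi(U,B),\qquad W=\varphi(O,C).$$
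The first two say that $1/(1-U)=1+A$, and the last two that $(1+B)/(1-U)=1+C$.

The equation $C=A+B$ is expressed, again with new variables, by
$$A*U=B,\qquad U=2V,\qquad A*V=W,\qquad C=2W,$$
because $(1+A)(1+U/2)=1+(A+B)/2$ when $A*U=B$.

Finally, $xy=z$ is equivalent to $XY=EZ$, and hence to
$$(X*Y)+(E+Z)=(E*Z)+(X+Y),$$
which we express by a bounded number of the previous equations. Every equation of $\Phi$ leads to constraints involving $O$, so the incidence graph is connected.

Draw this graph with polynomially many crossings, each involving two edges. The crossings cut an edge into portions. The portion at the variable end belongs to that variable, and every other portion gets a new variable. The constraint at the other end uses the variable of the last portion.

Let $A,B,A',B'$ be the variables around a crossing, in cyclic order. Put a new variable $C$ at the crossing, and put one of the constraints
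$$\varphi(A,B)\le C,\qquad \varphi(A',B)\ge C,\qquad \varphi(A',B')\le C,\qquad \varphi(A,B')\ge C$$
in each of the four quadrants, between its two outer variables. The incidence graph is now planar and connected.

We use the strict monotonicity of $\varphi$. The first two constraints give $A\le A'$, and the last two give $A'\le A$. The second and third give $B'\le B$, and the first and fourth give $B\le B'$. So $A=A'$ and $B=B'$. Conversely, if these equalities hold, then $C=\varphi(A,B)$ satisfies all four constraints.

A solution of $\Psi$ over $K$ thus yields a solution of $\Phi$ over $K$. For the converse, we must check the intervals. Every auxiliary value is a rational function of boundedly many of the $X_i$ and $E$. These functions come from a fixed finite list, have rational coefficients, and are defined and zero at the origin. Let $M\ge1$ bound the absolute values of the endpoints of the $I_i$. There is therefore an absolute rational constant $c>0$ such that all values lie in $[-\beta,\beta]$ for $\delta=c\beta/M$. ∎

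**Bounding the size of a partition.** For membership in ∃ℝ, we need a partition with polynomially many corners.

**Lemma 11.** *If a polygon with $n$ corners has a minimum star partition with $k$ pieces, then it has one with $O(n+k^2)$ corners in total.*

*Proof.* Fix centers $c_1,\dots,c_k$ of a minimum partition $Q_1,\dots,Q_k$. They are distinct, since pieces with a common center could be merged. Let $\Gamma$ be the union of the boundaries of the pieces. We regard $\Gamma$ as a plane graph. Its *main* vertices are the corners of the polygon, the centers on $\Gamma$, and the points of degree at least three. The other points where $\Gamma$ is not straight are *bends*. Among all partitions with these centers, take one with the fewest bends.

Near a point $q\neq c_j$, the piece $Q_j$ occupies at most one sector, because each of its triangles that contains $q$ also contains the segment $qc_j$. So around $c_i$, the other pieces and the exterior occupy at most $k$ sectors. It follows that the interior of $Q_i$ has at most $k$ components, and $\Gamma$ has at most $k^2+n$ faces. By Euler's formula, the main vertices have total degree $O(n+k^2)$.

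Let $b$ be a bend with neighbors $a$ and $d$. Its two edges separate two pieces $Q_i$ and $Q_j$, where $Q_i$ has the convex angle at $b$. Then $c_i$ lies in the closed cone at $b$ spanned by $a$ and $d$, and $c_j$ lies in the opposite cone.

Suppose that $c_i$ is not in the triangle $abd$. Then this triangle lies in the union of the triangles $c_iab$ and $c_ibd$, and hence in $Q_i$. Move it to $Q_j$. The enlarged $Q_j$ contains the triangle $c_jad$, so it is a piece with center $c_j$. Every ray from $c_i$ through the interior of $abd$ leaves $Q_i$ at $ab$ or $bd$, so the reduced $Q_i$ is a piece with center $c_i$. The bend $b$ disappears and no new bend arises, a contradiction.

So $c_i$ lies in the triangle $abd$. Either $c_i\in\{a,d\}$, and $b$ is adjacent to a main vertex, or the edges $ab$ and $bd$ subtend a total angle of at least $\pi$ at $c_i$. The edges of $Q_i$ subtend a total angle of at most $2\pi$, and each edge has two ends. The second case therefore occurs at most four times per piece. Thus there are $O(n+k^2)$ bends. ∎

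We can now prove the three theorems.

*Proof of Theorem 1.* A polygon with $n$ corners can be triangulated with fewer than $2n$ triangles, so we may assume that $k<2n$. By Lemma 11, a positive instance has a certificate consisting of polynomially many triangles, divided into at most $k$ groups with a common corner in each group. We check that the triangles lie in the polygon, have disjoint interiors, and have the correct total area. This takes polynomial time on a real RAM. A problem with such a real verification algorithm is in ∃ℝ [9].

For hardness, let $\Phi$ be a quadratic instance. Compute the constraints of $\Psi$ by Lemma 10, then $\varepsilon,\rho,\beta$ by Lemma 5, then the intervals by Lemma 10, and finally $P$ and $k$. If $\Phi$ has a solution, Lemmas 7 and 8 give case (i). Otherwise, Lemma 9 gives case (ii). Clearing denominators makes the coordinates integers of polynomial bit length. ∎

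*Proof of Theorem 2.* Consider the constraints
$$Z\le\varphi(G,Y),\qquad Z\ge \tfrac12Y,\qquad Z\ge\varphi(G',Y'),\qquad Y'\ge2Z .$$
The incidence graph consists of two cycles through $Z$ and two pendant edges, so the polygon has exactly two holes. Let $\beta$ be given by Lemma 5. Give $Z$ the interval $[0,\beta]$, give $Y$ and $Y'$ the interval $[-\beta,\beta]$, and fix $G=G'=\gamma$, where $\gamma=8/(2m^2-1)$ for a large integer $m$.

By monotonicity, every solution satisfies $Z\le\varphi(\gamma,2Z)\le Z$. This means that $2Z^2=\gamma(1+Z)$. The only nonnegative root is
$$Z=\frac{2}{m\sqrt2-1}.$$
For large $m$, this value together with $Y=Y'=2Z$ lies in the intervals and is a solution. So the system has a real solution and no rational one. Apply Lemma 9 with $K=\mathbb R$ and $K=\mathbb Q$, and scale the polygon. ∎

*Proof of Theorem 3.* Let $f$ be the minimal polynomial of $\alpha$. Restrict a variable $x$ to an interval with rational endpoints in which $\alpha$ is the only root of $f$. Express $f(x)=0$ as a quadratic instance by Horner's rule, with one-point intervals for the constants and large intervals for the intermediate results. This instance has a solution over $K$ exactly when $\alpha\in K$.

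Let $P$ be the resulting polygon, scaled to integer coordinates. By Lemmas 6, 9 and 10, its minimum star partitions have exactly $k$ pieces. If one of them has its corners in $K^2$, the same lemmas show that $\alpha\in K$. ∎

## 5 Polyhedron Without Holes

We turn the holes of $P$ into pits by standing a prism over $P$ on a thin plate. The plate gets one extra center, which is forced so far away that it cannot help with the top of the prism.

*Proof of Theorem 4.* Let $P$ and $k$ be as in the proof of Theorem 1, before scaling. Take a square that contains $P$ and all disks $B_g$, with a margin. Let $F$ be the union of this square and a thin triangle that overlaps it and has a tip $w$ outside it. Choose the triangle so that its cone at $w$ lies strictly above $P$ and all the disks. Then $F$ is a star-shaped simple polygon.

Let $\mu>0$ be a rational number that is less than half of each of the following distances:

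- between two disks $B_g$;
- from the cone at $w$ to $P$ and to the disks;
- from a rail to the boundary of its core.

Choose a rational $\tau\in(0,1)$ with $\tau\cdot\operatorname{diam}F\le\mu$. The polyhedron
$$Q=(F\times[-\tau,0])\;\cup\;(P\times[0,1])$$
is homeomorphic to a ball and can be computed in polynomial time.

If $P$ has a star partition into $k$ pieces, then the prisms over these pieces and the plate $F\times[-\tau,0]$ form a star partition of $Q$ into $k+1$ pieces.

Conversely, suppose that $Q$ has a guard set of at most $k+1$ points. Let a guard with projection $c$ see a point $(q,1)$. At most a $\tau$-fraction of the sight line lies below height $0$, and the rest projects into $P$. This gives the following observation.

(∗) The segment $cq$ contains a point $c'$ with $|cc'|\le\mu$ that sees $q$ in $P$.

Some guard sees $(w,0)$, and its projection lies in the cone at $w$. By (∗), it sees no point of $P\times\{1\}$.

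By (∗) and Lemma 5(b), a guard that sees a tip of $S_g$ lifted to height $1$ projects to within distance $\mu$ of $B_g$. These $k$ neighborhoods and the cone at $w$ are pairwise disjoint. So each neighborhood contains the projection $c_g$ of exactly one guard, and this guard sees all four lifted tips. Near a lifted tip, $Q$ is a prism over the pocket, so $c_g$ lies in the cones of all four pockets. As in Lemma 6, $c_g$ is on the rail.

Finally, every point $(q,1)$ with $q\in P$ is seen by one of these $k$ guards. The segment $c_gc'$ from (∗) lies in the core $D_g$, so $c_g$ sees $q$ in $P$. Hence $P$ has a guard set of size $k$.

Thus $Q$ has a star partition into at most $k+1$ pieces in case (i) of Theorem 1, and has none in case (ii). ∎

## 6 Future Work

Rational coordinates suffice for simple polygons [4], and they can fail with two holes. We do not know what happens with exactly one hole. It would also be interesting to know whether the problem can be solved in polynomial time for every fixed number of holes.

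Our junctions have slanted walls, and the construction does not settle the problem for rectilinear polygons with holes.

Our argument also leaves open whether minimum convex partition and minimum triangle partition are ∃ℝ-hard for polygons with holes. A star-shaped piece can send corridors to many junctions, which lets one variable occur in many constraints. Convex pieces would need another way to do this.
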